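# A short proof of existence and localisation of Lagrange multipliers for fractional gradient constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo, Rodrigues and Santos showed that elliptic problems with the constraint $|D^\sigma u|\le g$ and integrable data have Lagrange multipliers in $(L^\infty)'$, and that solutions and multipliers converge to those of the local problem as $\sigma\nearrow1$. We give a short proof of both statements. Existence follows from one application of the Hahn–Banach theorem, without penalisation or approximate problems. Convergence follows from one energy inequality. That inequality also gives strong convergence of the gradients and justifies the passage to arbitrary Lipschitz test functions.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain and let $0<\sigma\le1$. Functions on $\Omega$ are extended by zero. Integrals and norms $\|\cdot\|_p$ are over $\mathbb R^N$ unless indicated otherwise.

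The Riesz fractional gradient $D^\sigma=DI_{1-\sigma}$ is the Fourier multiplier
$$\widehat{D^\sigma v}(\xi)=i\xi|\xi|^{\sigma-1}\hat v(\xi),$$
so $D^1=D$. The space $H_0^\sigma(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^\sigma(\mathbb R^N)$.

Let $A$ be a bounded measurable matrix field on $\mathbb R^N$, not necessarily symmetric, with $A\xi\cdot\xi\ge a_*|\xi|^2$ for some $a_*>0$. Let $g$ be measurable, and assume
$$0<g_*\le g\le g^*,\qquad f_\#\in L^1(\Omega),\qquad \mathbf f\in (L^1+L^2)(\mathbb R^N;\mathbb R^N).$$
Set
$$\Upsilon^\sigma=\{v\in H_0^\sigma(\Omega):D^\sigma v\in L^\infty\},\qquad K^\sigma=\{v\in \Upsilon^\sigma:|D^\sigma v|\le g\text{ a.e.}\},$$
$$F_\sigma(v)=\int_\Omega f_\#v+\int\mathbf f\cdot D^\sigma v\qquad(v\in\Upsilon^\sigma).$$
Lemma 1 below shows that $F_\sigma$ is well defined.

**Problem $(P_\sigma)$.** Find $u\in K^\sigma$ and a nonnegative charge $\lambda\in L^\infty(\mathbb R^N)'$ such that
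$$\int AD^\sigma u\cdot D^\sigma w+\langle\lambda,D^\sigma u\cdot D^\sigma w\rangle=F_\sigma(w)\qquad\forall w\in\Upsilon^\sigma, \tag{1}$$
$$\langle\lambda,g^2-|D^\sigma u|^2\rangle=0. \tag{2}$$

Condition (2) is equivalent to the complementarity condition $\lambda(|D^\sigma u|-g)=0$ in $L^\infty(\mathbb R^N)'$. Testing the latter with $g+|D^\sigma u|$ gives (2). The converse follows from $\lambda\geq0$ and
$$\big|(g-|D^\sigma u|)\varphi\big|\le g_*^{-1}\|\varphi\|_\infty\,(g^2-|D^\sigma u|^2)\qquad(\varphi\in L^\infty).$$

For $\sigma=1$, the space $\Upsilon^1=W_0^{1,\infty}(\Omega)$ consists of the Lipschitz functions on $\mathbb R^N$ that vanish outside $\Omega$. Their gradients vanish a.e. outside $\Omega$, so (2) forces $\langle\lambda,1_{\mathbb R^N\setminus\Omega}\rangle=0$. Thus $(P_1)$ is exactly the local multiplier problem for $u$ and the restriction $\lambda_\Omega\in L^\infty(\Omega)'$.

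**Theorem.**

**(A) Existence.** *For $0<\sigma\le1$, problem $(P_\sigma)$ has a solution. In every solution, $u$ is the unique solution of*
$$u\in K^\sigma,\qquad \int AD^\sigma u\cdot D^\sigma(v-u)\ge F_\sigma(v-u)\quad\forall v\in K^\sigma. \tag{3}$$

**(B) Localisation.** *For each $\sigma<1$ let $(u^\sigma,\lambda^\sigma)$ be any solution of $(P_\sigma)$, and let $u$ solve (3) with $\sigma=1$. As $\sigma\nearrow1$,*
$$u^\sigma\to u\ \text{ in }H_0^s(\Omega)\text{ for all }0<s<1,\qquad D^\sigma u^\sigma\to Du\ \text{ in }L^2.$$
*The net $(\lambda^\sigma)$ has weak-star convergent subnets. For every limit $\lambda$ of such a subnet, $(u,\lambda)$ solves $(P_1)$. In particular, along that subnet the restrictions $\lambda^\sigma_\Omega$ converge weak-star in $L^\infty(\Omega)'$ to a multiplier of the local problem.*

## 2. Previous work and what is new

**Known results.** Multipliers for gradient constraints go back to Brezis [5]. Azevedo and Santos [3] obtained them as charges for a variable threshold, and Rodrigues and Santos [4] extended this to $D^\sigma$.

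The theorem above contains the two main results of Azevedo, Rodrigues and Santos [1]. Their Theorem 3.5 is (A), for Hilbertian or for integrable data. Their Theorem 4.3 is (B) for $f_\#=0$ and $\mathbf f\in L^1$, along a subnet and without strong convergence of the gradients.

Their later paper [2] treats degenerate operators with lower order terms, which we do not consider. It combines penalisation with a further nonlinear regularisation. Campos and Rodrigues [8] study convergence in $\sigma$ of solutions of variational inequalities, including gradient constraints with thresholds of the form $I_{1-\sigma}g$. For the local problem, convex duality has been used by Giuffrè [6] and by Antil, Bartels, Kaltenbach and Khandelwal [7]. The latter obtain a vector-valued charge for $A=I$ by Fenchel duality.

**The simplification.** The proof in [1] solves a penalised quasilinear equation and recovers the constraint by level set estimates. It takes three limits along nets: in the penalty, in the data, and in $\sigma$. Each limit produces an auxiliary vector charge, which must then be identified as the product of the multiplier and the gradient.

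Here (A) needs no auxiliary equation and no compactness argument. The scalar multiplier is constructed directly, for both classes of data at once. Part (B) uses a single net limit and the single inequality (12). No vector charge appears.

**A step that is repaired.** In the arXiv version of [1], the limit equation is proved for $w\in C_c^\infty(\Omega)$ and then extended to $W_0^{1,\infty}(\Omega)$ by weak-star approximation of $Dw$. Charges need not be continuous under such approximation.

For example, take $\Omega=(-1,1)$ and $w=1-|x|$. Then $w'$ is at $L^\infty$ distance $1$ from the continuous functions. So some charge annihilates $\varphi'$ for all $\varphi\in C_c^\infty(\Omega)$ but does not annihilate $w'$. Our proof reaches all Lipschitz test functions without this step.

**Borrowed ideas.** The Hahn–Banach argument is a direct form of the classical Kuhn–Tucker principle under Slater's condition, and we claim no novelty for that principle. Lemma 1 is a known Poincaré inequality [2, 11, 12], for which we include a dyadic proof. Lemma 2 uses the identity $D^\sigma(-\Delta)^{(1-\sigma)/2}=D$ from [10] together with a cut-off, a device used for fixed $\sigma$ by Kreisbeck and Schönberger [9]. What we need from it is that the cut-off error is $O(1-\sigma)$ in $L^\infty$.

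**Quoted results.** Besides basic functional analysis and Sobolev space theory, we use two standard facts.

* **Lions–Stampacchia theorem** [13, Ch. I, Thm. 4.1]. Let $a$ be a bounded coercive bilinear form on a real Hilbert space $H$. Let $j:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. Then there is a unique $u$ with $j(u)<\infty$ and $a(u,v-u)+j(v)-j(u)\ge0$ for all $v\in H$.

* **Kernel of the fractional Laplacian** [9, 14]. For $0<\alpha<1$ and $w$ Lipschitz with compact support, the Fourier multiplier $|\xi|^\alpha$ is given by
$$(-\Delta)^{\alpha/2}w(x)=\nu_\alpha\int\frac{w(y)-w(x)}{|x-y|^{N+\alpha}}\,dy,\qquad \nu_\alpha=\frac{2^\alpha\,\Gamma(\frac{N+\alpha}2)}{\pi^{N/2}\,\Gamma(-\frac\alpha2)}. \tag{4}$$
In particular $|\nu_\alpha|\le C_N\alpha$.

## 3. The functional $F_\sigma$

**Lemma 1.** *There is $C=C(\Omega)$ such that $\|v\|_p\le C\sigma^{-1}\|D^\sigma v\|_p$ for $p\in\{2,\infty\}$, $0<\sigma\le1$ and $v\in H_0^\sigma(\Omega)$.*

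*Proof.* Assume that the right side is finite. Fix $\phi$ with $\hat\phi\in C_c^\infty$ and $\hat\phi=1$ near $0$. Define the vector kernel $k$ by
$$\hat k(\xi)=-i\xi|\xi|^{-1-\sigma}\big(\hat\phi(\xi/2)-\hat\phi(\xi)\big).$$
This symbol is supported in a fixed annulus, and each of its derivatives is bounded uniformly in $\sigma$. Hence $\|k\|_1\le C$.

Write $\phi_t=t^{-N}\phi(\cdot/t)$, and likewise for $k$. Comparing Fourier transforms gives
$$\phi_{t/2}*v-\phi_t*v=t^\sigma\, k_t*D^\sigma v,$$
with a scalar product in the last convolution. Summing over $t=2^{-j}R$, $j\ge0$, with $R\ge1$, we get
$$\|v-\phi_R*v\|_p\le CR\sigma^{-1}\|D^\sigma v\|_p.$$
Also $\|\phi_R*v\|_\infty\le R^{-N}\|\phi\|_\infty\|v\|_1$. Thus $v\in L^p$, and $\|\phi_R*v\|_{L^p(\Omega)}\le\frac12\|v\|_p$ once $R^N\ge2|\Omega|\|\phi\|_\infty$. Since $v$ vanishes outside $\Omega$, the claim follows. ∎

So $\|D^\sigma v\|_2$ is an equivalent Hilbert norm on $H_0^\sigma(\Omega)$, and $F_\sigma$ is defined on $\Upsilon^\sigma$. We also obtain the following continuity property, for sequences or nets.

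**(C)** *Let $v_i\in\Upsilon^{\sigma_i}$ and $v\in\Upsilon^\sigma$, with $\inf\sigma_i>0$ and $\sup\|D^{\sigma_i}v_i\|_\infty<\infty$. If $v_i\rightharpoonup v$ and $D^{\sigma_i}v_i\rightharpoonup D^\sigma v$ weakly in $L^2$, then $F_{\sigma_i}(v_i)\to F_\sigma(v)$.*

This is clear for $L^2$ data. General data differ from $L^2$ data by terms of arbitrarily small $L^1$ norm. These terms contribute uniformly little, because $D^{\sigma_i}v_i$ and, by Lemma 1, $v_i$ are bounded in $L^\infty$.

## 4. Proof of (A)

**The variational inequality.** The set $K^\sigma$ is closed and convex in $H_0^\sigma(\Omega)$ and contains $0$. By (C), the linear functional $F_\sigma$ is continuous on it. Apply the Lions–Stampacchia theorem with $j=-F_\sigma$ on $K^\sigma$ and $j=+\infty$ elsewhere. This gives a unique solution $u$ of (3).

**The multiplier.** Put
$$U=D^\sigma u,\qquad \ell(w)=F_\sigma(w)-\int AU\cdot D^\sigma w,\qquad m=\ell(u).$$
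Then (3) says that $\ell\le m$ on $K^\sigma$. In particular $m\ge0$, so
$$p(\varphi)=m\operatorname*{ess\,sup}\,(\varphi/g^2)$$
is sublinear on $L^\infty(\mathbb R^N)$. We claim that
$$\ell(w)\le p\big(U\cdot D^\sigma w+t(g^2-|U|^2)\big)\qquad\forall w\in\Upsilon^\sigma,\ t\in\mathbb R. \tag{5}$$

Let $c$ be the essential supremum occurring on the right, so that $U\cdot D^\sigma w\le cg^2-t(g^2-|U|^2)$. Let $M=\|D^\sigma w/g\|_\infty^2$. For small $\varepsilon>0$,
$$|U+\varepsilon D^\sigma w|^2\le(1+2\varepsilon c+\varepsilon^2M)g^2-(1+2\varepsilon t)(g^2-|U|^2)\le(1+2\varepsilon c+\varepsilon^2M)g^2.$$
Hence $(u+\varepsilon w)/\sqrt{1+2\varepsilon c+\varepsilon^2M}$ belongs to $K^\sigma$, and therefore
$$m+\varepsilon\ell(w)\le m\sqrt{1+2\varepsilon c+\varepsilon^2M}=m+\varepsilon mc+O(\varepsilon^2).$$
This gives $\ell(w)\le mc$, which is (5).

Now consider the assignment
$$U\cdot D^\sigma w+t(g^2-|U|^2)\ \longmapsto\ \ell(w).$$
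It is well defined: if the function on the left is zero, then (5) applied to $\pm(w,t)$ gives $\ell(w)=0$. So it is a linear functional on a subspace of $L^\infty(\mathbb R^N)$, dominated by $p$. By the Hahn–Banach theorem it extends to a linear functional $\lambda\le p$ on $L^\infty(\mathbb R^N)$.

This $\lambda$ is bounded, since $p(\varphi)\le mg_*^{-2}\|\varphi\|_\infty$. It is nonnegative, since $p(\varphi)\le0$ when $\varphi\le0$. Taking $t=0$ gives (1). Taking $w=0$ and $t=1$ gives (2).

**The converse.** Let $(u,\lambda)$ be any solution of $(P_\sigma)$, and let $v\in K^\sigma$. Then
$$\langle\lambda,D^\sigma u\cdot D^\sigma(v-u)\rangle\le\langle\lambda,g^2-|D^\sigma u|^2\rangle=0.$$
So (1) with $w=v-u$ gives (3). ∎

## 5. Proof of (B)

Charges are continuous under uniform convergence, so we use test functions whose fractional gradients converge uniformly.

**Lemma 2.** *Let $w$ be Lipschitz with compact support in $\Omega$. There are $\zeta_\sigma\in\Upsilon^\sigma$ such that, as $\sigma\nearrow1$, we have $\zeta_\sigma\to w$ in $L^2$ and $D^\sigma\zeta_\sigma\to Dw$ in both $L^2$ and $L^\infty$.*

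*Proof.* Let $\alpha=1-\sigma$ and $z=(-\Delta)^{\alpha/2}w$. Since $w\in H^1(\mathbb R^N)$ and $\hat z=|\xi|^\alpha\hat w$, we have
$$z\in H^\sigma(\mathbb R^N),\qquad D^\sigma z=Dw,\qquad z\to w\text{ in }L^2.$$

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}w$, and put $r=(1-\chi)z$. By (4),
$$r(x)=\nu_\alpha\,(1-\chi(x))\int\frac{w(y)}{|x-y|^{N+\alpha}}\,dy.$$
The supports of $1-\chi$ and $w$ are a positive distance apart. Differentiating under the integral gives $|\partial^\beta r(x)|\le C_\beta\,\alpha\,(1+|x|)^{-N}$ for every multi-index $\beta$, with $C_\beta$ independent of $\alpha$. Since $H^N(\mathbb R^N)\subset L^\infty$,
$$\|r\|_2+\|D^\sigma r\|_2+\|D^\sigma r\|_\infty\le C\|r\|_{H^{N+1}}\le C\alpha.$$

Take $\zeta_\sigma=z-r=\chi z$. It lies in $H^\sigma(\mathbb R^N)$ and has compact support in $\Omega$, so it lies in $H_0^\sigma(\Omega)$ by mollification. Finally, $D^\sigma\zeta_\sigma=Dw-D^\sigma r$. ∎

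We also use truncation. For $w\in\Upsilon^1$ put $w_\varepsilon=\operatorname{sgn}(w)(|w|-\varepsilon)^+$. This function is Lipschitz with compact support in $\Omega$, and
$$Dw_\varepsilon=1_{\{|w|>\varepsilon\}}Dw.$$
Since $Dw=0$ a.e. on $\{w=0\}$, dominated convergence and (C) give
$$w_\varepsilon\to w\text{ in }H^1,\qquad F_1(w_\varepsilon)\to F_1(w)\qquad(\varepsilon\to0). \tag{6}$$

### Step 1. Weak limits

Write $U_\sigma=D^\sigma u^\sigma$ and assume $\sigma\ge\frac12$. Testing (1) with $u^\sigma$ and using (2), we get
$$\int AU_\sigma\cdot U_\sigma+\langle\lambda^\sigma,g^2\rangle=F_\sigma(u^\sigma). \tag{7}$$
By Lemma 1 and $|U_\sigma|\le g^*$, the right side is at most $C(1+\|U_\sigma\|_2)$. Therefore $\|U_\sigma\|_2$, $\|u^\sigma\|_2$ and $\|\lambda^\sigma\|=\langle\lambda^\sigma,1\rangle$ are bounded. Every subnet thus has a further subnet along which
$$u^\sigma\rightharpoonup u\ \text{ and }\ U_\sigma\rightharpoonup U\ \text{ in }L^2,\qquad \lambda^\sigma\overset{*}{\rightharpoonup}\lambda\ge0,$$
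for some $u$, $U$ and $\lambda$.

We work along such a subnet. It suffices to prove that $(u,\lambda)$ solves $(P_1)$ and that the strong convergences in (B) hold along it. Part (A) then identifies $u$ uniquely, so those convergences hold for the whole family.

For $\psi\in C_c^\infty(\mathbb R^N)$, Plancherel's theorem gives $\int U_\sigma\psi=-\int u^\sigma D^\sigma\psi$ and $D^\sigma\psi\to D\psi$ in $L^2$. Hence $U=Du$. Closed convex sets are weakly closed, so $|U|\le g$ a.e. and $u=0$ a.e. outside $\Omega$. Thus $u$ is Lipschitz. Since $\partial\Omega$ is Lipschitz, $u$ vanishes everywhere outside $\Omega$, and so $u\in K^1$.

For $s<t<1$, the net $u^\sigma$ is eventually bounded in $H_0^t(\Omega)$. Rellich's theorem gives $u^\sigma\to u$ in $H_0^s(\Omega)$.

Finally, let $w$ be Lipschitz with compact support in $\Omega$. Test (1) with the function $\zeta_\sigma$ of Lemma 2. The bounds above and (C) yield
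$$\int AU_\sigma\cdot Dw+\langle\lambda^\sigma,U_\sigma\cdot Dw\rangle\longrightarrow F_1(w). \tag{8}$$

### Step 2. The energy inequality

Fix $\varepsilon>0$ and put
$$E_\varepsilon=\{x\in\mathbb R^N:|u(x)|\le\varepsilon\},\qquad h=g^2-U_\sigma\cdot Du_\varepsilon\ge0.$$
By (C), the right side of (7) tends to $F_1(u)$. Subtracting (8) with $w=u_\varepsilon$ gives
$$\int AU_\sigma\cdot(U_\sigma-Du_\varepsilon)+\langle\lambda^\sigma,h\rangle\longrightarrow F_1(u-u_\varepsilon). \tag{9}$$

Since $U_\sigma\rightharpoonup U$ and $U-Du_\varepsilon=1_{E_\varepsilon}U$, the integral in (9) equals
$$\int A(U_\sigma-U)\cdot(U_\sigma-U)+\int_{E_\varepsilon}AU\cdot U+o(1)\ \ge\ a_*\|U_\sigma-U\|_2^2+o(1). \tag{10}$$

For the other term we use the pointwise bound
$$|U_\sigma-U|^2+(g^2-|U|^2)+g^21_{E_\varepsilon}\le5h. \tag{11}$$
To check it, note that the first two terms add up to at most $2(g^2-U_\sigma\cdot U)$. Outside $E_\varepsilon$ this quantity equals $2h$. On $E_\varepsilon$ it is at most $4g^2$, and there $h=g^2$.

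Combining (9), (10) and (11), we obtain
$$\limsup_\sigma\Big[a_*\|U_\sigma-U\|_2^2+\tfrac15\big\langle\lambda^\sigma,\ |U_\sigma-U|^2+(g^2-|U|^2)+g^21_{E_\varepsilon}\big\rangle\Big]\le F_1(u-u_\varepsilon). \tag{12}$$

All four terms on the left are nonnegative, and only the last depends on $\varepsilon$. By (6), the right side tends to $0$ as $\varepsilon\to0$. Therefore
$$\|U_\sigma-U\|_2\to0,\qquad \langle\lambda,g^2-|U|^2\rangle=0, \tag{13}$$
$$\langle\lambda^\sigma,|U_\sigma-U|^2\rangle\to0,\qquad \lim_{\varepsilon\to0}\langle\lambda,1_{E_\varepsilon}\rangle=0. \tag{14}$$
Line (13) gives the strong convergence of the gradients and condition (2) for $(P_1)$.

### Step 3. The limit equation

The symmetric form $(V,W)\mapsto\langle\lambda^\sigma,V\cdot W\rangle$ is positive semidefinite. So for $w\in\Upsilon^1$, the Cauchy–Schwarz inequality and (14) give
$$|\langle\lambda^\sigma,(U_\sigma-U)\cdot Dw\rangle|^2\le\langle\lambda^\sigma,|U_\sigma-U|^2\rangle\,\langle\lambda^\sigma,|Dw|^2\rangle\to0.$$
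Hence (8) becomes
$$\int AU\cdot Dw+\langle\lambda,U\cdot Dw\rangle=F_1(w) \tag{15}$$
for every Lipschitz $w$ with compact support in $\Omega$.

It remains to prove (15) for arbitrary $w\in\Upsilon^1$. Since
$$w=(w^++|u|)-(w^-+|u|),$$
we may assume by linearity that $w\ge|u|$. Then $D(w-w_\varepsilon)=1_{\{w\le\varepsilon\}}Dw$ vanishes outside $E_\varepsilon$. By (14),
$$|\langle\lambda,U\cdot D(w-w_\varepsilon)\rangle|\le g^*\|Dw\|_\infty\,\langle\lambda,1_{E_\varepsilon}\rangle\to0\qquad(\varepsilon\to0).$$
Apply (15) to $w_\varepsilon$ and let $\varepsilon\to0$, using (6) for the other two terms. This proves (15) for $w$. Thus $(u,\lambda)$ solves $(P_1)$. ∎
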